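\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Subsidies for Envy-Free Orientations in Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ agents with monotone valuations and marginal values at most one. Every good is relevant to a set of agents, its hyperedge, and must be given to one of them. When hyperedges have size two, one dollar per agent is known to eliminate envy. When all goods are relevant to everyone, the best known bound is $O(\log n)$ per agent.

We prove bounds that depend only on the local structure of the hypergraph. If hyperedges have size at most $r$ and any two of them share at most one agent, the worst-case subsidy per agent is \emph{exactly} that of the unrestricted problem with $r$ agents. In particular, $2+5\log_2 r$ dollars each suffice for any number of agents and goods, and such an orientation can be found in polynomial time. We also allow larger overlaps. If all hyperedges have the same prime-power size $r$ and each pair of agents lies in at most $\lambda$ of them, then $2\lambda r^{\lambda+2}$ dollars each suffice. For fixed parameters, these results give the tight bound $\Theta(n)$ on the total subsidy. We do not settle whether a constant subsidy per agent suffices in the unrestricted problem.
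\end{abstract}

\section{Introduction}

Indivisible goods cannot always be divided without envy. One remedy is to pay subsidies, and the basic question is how large they must be when no good changes the value of a bundle by more than one dollar \cite{HS19}. For additive valuations, one dollar per agent is necessary and sufficient \cite{BDNSV20}. For general monotone valuations, the best upper bound is $2+5\log_2 n$ per agent, due to Dupr\'e la Tour, Mackenzie and Suzuki \cite{DMS26}. It is open whether the dependence on $n$ can be removed.

Li, Sun, Suzuki and Xing \cite{LSSX25} removed it for multigraphs. In their model each good is relevant to two agents and must go to one of them. They showed that one dollar each suffices, however many agents there are and however complementary the goods are. Their algorithm splits the goods between each pair of agents in two and decides who takes the preferred half, so it relies on edges having two ends.

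This paper asks what happens when a good may interest more than two agents. The resulting hypergraph model contains both settings above, since the unrestricted problem is the case of a single hyperedge. The unrestricted bounds do not carry over to it. They may assign a good to an agent outside its hyperedge, and they grow with $n$ even when all hyperedges are small. Nor is it enough to solve each hyperedge separately and keep the resulting assignments, because their union need not be envy-freeable even in a triangle \cite{LSSX25}.

\subsection{Main results}

Let $\sigma(r)$ be the worst-case subsidy per agent in the unrestricted problem with at most $r$ agents. A hypergraph is \emph{linear} if any two distinct hyperedges share at most one agent. A hyperedge may carry any number of goods, so multigraphs are linear. Table~\ref{tab} collects the bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|}
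\hline
Setting & Upper bound & Lower bound\\
\hline
Multigraphs \cite{LSSX25} & $1$ & $1$\\
One hyperedge with $n$ agents \cite{DMS26} & $2+5\log_2 n$ & $1$\\
\hline
Linear, rank $r$ (Theorem~\ref{thm:linear}) & $\sigma(r)\le 2+5\log_2 r$ & $\sigma(r)$\\
Linear, rank $r$, $q$ extra goods per pair (Theorem~\ref{thm:loose}) & $r(q+1)$ & $1$\\
Prime-power size $r$, codegree $\lambda$ (Theorem~\ref{thm:overlap}) & $2\lambda r^{\lambda+2}$ & $1$\\
\hline
\end{tabular}
\caption{Subsidy per agent for envy-free orientations with monotone valuations.}
\label{tab}
\end{table}

Our main result is a lossless reduction for linear hypergraphs. If each hyperedge can be solved on its own with $c$ dollars per agent, then the whole instance can be solved with the same $c$. The valuations may combine goods from different hyperedges in any monotone way. It follows that the worst-case total subsidy at rank $r$ lies between $(n-r+1)\sigma(r)$ and $(n-1)\sigma(r)$. The case $r=2$ is the one-dollar theorem of \cite{LSSX25}. The case of one hyperedge is the unrestricted problem, and any future bound for that problem extends to all linear hypergraphs.

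The proof sells the bundles of all the local solutions in a single market, in which each agent buys one bundle. At the local prices no bundle is over-demanded, so the market can be cleared by lowering prices. Unsold bundles end at price zero. Linearity lets us hand them out without anyone noticing more than one bundle in another agent's hands.

When hyperedges overlap in two or more agents, an agent can see several local bundles together, and this argument fails. We then maximize a modified welfare over a family of orientations that is closed under passing bundles along paths. A path of envy of any length can be realized within the family, with only its last agent left to compensate. This gives two further bounds independent of $n$. It also shows that on every $3$-uniform hypergraph the subsidy is bounded independently of the number of goods.

\subsection{Related works}

\paragraph{Graph Orientation.}
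The graph model is due to Christodoulou et al.\ \cite{CFKS23}. Deligkas et al.\ \cite{DEGK24} showed that orientations that are envy-free up to one good (EF1) exist for monotone valuations and arbitrary sets of relevant goods. Kaviani et al.\ \cite{KSS24} studied instances in which each pair of agents shares few goods. Envy-freeness up to any good has recently been studied on multigraphs \cite{AAMMS26} and hypergraphs \cite{LSS26}. The closest work to ours is \cite{LSSX25}, from which we take the idea of dividing each edge first and reassigning the parts afterwards. We know of no earlier subsidy bounds for monotone valuations on hypergraphs, other than multigraphs and the single hyperedge.

\paragraph{Fair Division with Subsidy.}
One dollar each suffices for additive valuations \cite{BDNSV20} and for marginal values in $\{0,1\}$ \cite{BKNS22}. For monotone valuations, the bound per agent went from $O(n)$ \cite{BDNSV20,KMSTY24} to $O(\sqrt{n\log n})$ \cite{DF25,DS26} and then to $O(\log n)$ \cite{DMS26}.

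Our price adjustment is the classical Hungarian method for assignment markets \cite{Kuhn55,DGS86}. Lemma~\ref{lem:consensus} follows Alon's necklace splitting \cite{Alon87} and its non-additive versions \cite{DF25,HMMS25}, with a product of groups acting as in \cite{FH88}. Dupr\'e la Tour and Fujii \cite{DF25} were the first to derive subsidy bounds from such non-additive splittings, in the unrestricted setting.

\section{Preliminaries}

There is a set $N$ of $n\ge2$ agents and a finite set $M$ of goods. Agent $i$ has a valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$ and
\[
0\le v_i(S\cup\{g\})-v_i(S)\le 1\qquad\text{for all }S\subseteq M,\ g\in M.
\]
We do not require the upper bound to be attained by every agent. Algorithms access valuations through value queries.

An allocation $\mathbf A=(A_i)_{i\in N}$ is a partition of $M$. Together with subsidies $p_i\ge0$, it is \emph{envy-free} (EF) if $v_i(A_i)+p_i\ge v_i(A_j)+p_j$ for all $i,j$. Subtracting the smallest subsidy from every agent preserves EF. A bound of $c$ per agent therefore gives a total of at most $(n-1)c$.

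The \emph{envy graph} of $\mathbf A$ is the complete digraph on $N$ in which arc $(i,j)$ has weight $v_i(A_j)-v_i(A_i)$.

\begin{theorem}[Halpern and Shah \cite{HS19}]\label{thm:hs}
Suppose the envy graph has no cycle of positive weight. Let $p_i$ be the largest weight of a simple path starting at $i$, where the trivial path has weight zero. Then $(\mathbf A,\mathbf p)$ is EF.
\end{theorem}

\paragraph{Hypergraph Orientation.}
Let $E$ be a family of distinct nonempty subsets of $N$, called hyperedges. The goods are partitioned into sets $M(e)$, one for each $e\in E$. The goods \emph{relevant} to agent $i$ are $M_i=\bigcup_{e\ni i}M(e)$, and $v_i(S)=v_i(S\cap M_i)$ for all $S$. An \emph{orientation} is an allocation with $A_i\subseteq M_i$ for every $i$.

For $i\ne j$, let $E_{ij}$ be the set of hyperedges containing both agents. The \emph{rank} is $\max_e|e|$ and the \emph{codegree} is $\max_{i\ne j}|E_{ij}|$. The hypergraph is linear exactly when its codegree is at most one. By adding singleton hyperedges without goods, we may assume that every agent lies in a hyperedge.

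The \emph{local instance} of $e$ has agents $e$, goods $M(e)$, and the restricted valuations. It is an unrestricted instance, in the sense that any of its agents may receive any of its goods. We let $\sigma(r)$ be the least $c$ such that every unrestricted instance with at most $r$ agents has an EF allocation with all subsidies in $[0,c]$. A single good worth one to everybody shows that $\sigma(r)\ge1$ for $r\ge2$.

\subsection{Algorithmic Components}

We use the following results on local instances.

\begin{theorem}[Dupr\'e la Tour, Mackenzie and Suzuki \cite{DMS26}]\label{thm:dms}
For an unrestricted instance with $r$ agents, an EF allocation with all subsidies in $[0,2+5\log_2 r]$ can be computed in deterministic polynomial time.
\end{theorem}

Subsidies in $[0,1]$ suffice if the valuations are additive \cite{BDNSV20} or have marginal values in $\{0,1\}$ \cite{BKNS22}. They also suffice for two agents. The first agent divides the goods into two bundles whose values differ by at most one and attaches the difference to the worse bundle. The second agent then chooses. Hence $\sigma(2)=1$.

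Finally, every unrestricted instance has an EF1 allocation \cite{LMMS04}. In such an allocation, $v_i(A_i)\ge v_i(A_j)-1$ for all $i,j$.

\section{Subsidy Bounds for Linear Hypergraphs}

We first record what the local instances force.

\begin{example}\label{ex:lower}
Fix $n\ge r$ and $\varepsilon>0$. Take an unrestricted instance with at most $r$ agents in which every EF allocation pays some agent more than $\sigma(r)-\varepsilon$. Make it one hyperedge, and add agents without relevant goods until there are $n$. Every EF orientation pays some original agent more than $\sigma(r)-\varepsilon$. Each added agent values all bundles at zero, so she must be paid at least as much. The total is at least $(n-r+1)(\sigma(r)-\varepsilon)$.
\end{example}

The rest of this section shows that joining local instances along a linear hypergraph never raises the subsidy needed per agent.

Suppose each local instance comes with an EF allocation $(C_{e,i})_{i\in e}$ and subsidies $s_{e,i}\in[0,c]$. We call the bundles $C_{e,i}$ the \emph{cells} of $e$. Cells are distinguished by their indices, even when empty. Let $\K_i$ be the set of all cells of all hyperedges containing $i$. Given a price $\pi(C)$ for each cell, a \emph{favorite} of $i$ is a cell that maximizes $v_i(C)-\pi(C)$ over $\K_i$.

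Algorithm~\ref{alg} keeps one cell $\mu(i)\in\K_i$ for each agent, which we say she has \emph{bought}. All other cells are \emph{unsold}. The \emph{exchange graph} has the cells as vertices, with an arc $C\to\mu(i)$ whenever $C\ne\mu(i)$ is a favorite of $i$.

\begin{algorithm}[ht]
\caption{Orientation of a linear hypergraph}\label{alg}
\begin{algorithmic}[1]
\REQUIRE EF solutions of the local instances with subsidies $s_{e,i}\in[0,c]$.
\ENSURE An orientation $\mathbf A$ and subsidies $\mathbf p$.
\STATE In each hyperedge $e$, raise all $s_{e,i}$ equally until the largest is $c$. Set $\pi(C_{e,i})\gets c-s_{e,i}$.
\STATE Let $\mu(i)$ be a cell $C_{e,i}$ that maximizes $v_i(C_{e,i})-\pi(C_{e,i})$ over $e\ni i$.\label{l:init}
\WHILE{some unsold cell $C_0$ has positive price}
\STATE Let $R$ be the set of cells reachable from $C_0$ in the exchange graph.
\WHILE{all cells in $R$ have positive price}
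\STATE Lower all prices in $R$ equally, until one reaches zero or some agent $i$ with $\mu(i)\notin R$ gains a favorite in $R$. Recompute $R$.\label{l:lower}
\ENDWHILE
\STATE Take a simple path $C_0\to\dots\to C_\ell$ with $\pi(C_\ell)=0$. For $1\le a\le\ell$, the buyer of $C_a$ buys $C_{a-1}$ instead.\label{l:shift}
\ENDWHILE
\STATE Give each agent the cell she bought. In each hyperedge $e$, give one unsold cell to each agent of $e$ who bought no cell of $e$.\label{l:finish}
\STATE Let $A_i$ be the union of the cells given to $i$, and set $p_i\gets c-\pi(\mu(i))$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:market}
The loops of Algorithm~\ref{alg} end after $O(n^4)$ executions of Lines~\ref{l:lower} and~\ref{l:shift}. At that point:
\begin{enumerate}
\item[(a)] the cells $\mu(i)$ are distinct, and each $\mu(i)$ is a favorite of $i$;
\item[(b)] all prices lie in $[0,c]$, and each hyperedge has a cell of price zero;
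\item[(c)] every unsold cell has price zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (b) holds initially. It persists because prices never rise and never become negative.

The local solutions are EF, so at the initial prices $C_{e,i}$ maximizes $v_i(C)-\pi(C)$ among the cells of $e$. The cell chosen in Line~\ref{l:init} is therefore a favorite of $i$. Its second index is $i$, so different agents choose different cells. Thus (a) holds initially.

Consider Line~\ref{l:lower}. An agent with $\mu(i)\in R$ keeps $\mu(i)$ as a favorite, since no price falls by more than that of $\mu(i)$. An agent with $\mu(i)\notin R$ has no favorite in $R$ beforehand, by the definition of $R$. The decrease stops as soon as she has one, so she also keeps $\mu(i)$ as a favorite. Arcs within $R$ survive the decrease. Hence each execution either produces a zero price in $R$ or strictly enlarges $R$.

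In Line~\ref{l:shift}, the cells $C_1,\dots,C_\ell$ have distinct buyers, and each moves to a favorite. As $C_0$ was unsold, (a) is preserved. If $\ell\ge1$, then $C_0$ becomes sold, and the only newly unsold cell is $C_\ell$, which has price zero. If $\ell=0$, then $C_0$ itself has price zero. In both cases the number of unsold cells of positive price has decreased.

By linearity, the number of cells is
\[
\sum_e|e|\le n+\sum_e|e|(|e|-1)\le n^2 .
\]
Each loop therefore runs at most $n^2$ times whenever it is entered. Property (c) is the stopping condition.
\end{proof}

\begin{lemma}\label{lem:ef}
Algorithm~\ref{alg} returns an EF orientation with all subsidies in $[0,c]$.
\end{lemma}

\begin{proof}
A hyperedge $e$ has $|e|$ cells, and its sold cells were bought by distinct agents of $e$. So Line~\ref{l:finish} can be carried out, and it gives each agent of $e$ exactly one cell of $e$. The result is an orientation. By Lemma~\ref{lem:market}(b), the subsidies lie in $[0,c]$.

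Put $u_i=v_i(\mu(i))+p_i$. Monotonicity gives $v_i(A_i)+p_i\ge u_i$. Since $\mu(i)$ is a favorite,
\begin{equation}\label{eq:fav}
u_i\ge v_i(C)+c-\pi(C)\qquad\text{for every }C\in\K_i .
\end{equation}
Applying this to a cell of price zero shows that $u_i\ge c$.

Fix $j\ne i$. If no hyperedge contains both agents, then $v_i(A_j)+p_j=p_j\le c\le u_i$.

Otherwise exactly one hyperedge $e$ contains both, and $A_j\cap M_i$ is the cell $C$ of $e$ that was given to $j$. If $j$ bought $C$, then $p_j=c-\pi(C)$. If she did not, then $C$ is unsold, so $\pi(C)=0$ and $p_j\le c=c-\pi(C)$. In either case, \eqref{eq:fav} gives
\[
v_i(A_j)+p_j\le v_i(C)+c-\pi(C)\le u_i.\qedhere
\]
\end{proof}

The two lemmas prove the main theorem.

\begin{theorem}\label{thm:linear}
Let the hypergraph be linear, and suppose every local instance has an EF allocation with all subsidies in $[0,c]$. Then there is an EF orientation with all subsidies in $[0,c]$. It can be computed from the local solutions in polynomial time.
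\end{theorem}

\begin{corollary}
For linear hypergraphs and monotone valuations, the following hold.
\begin{enumerate}
\item At rank at most $r\le n$, the worst-case subsidy per agent is exactly $\sigma(r)$. The worst-case total lies between $(n-r+1)\sigma(r)$ and $(n-1)\sigma(r)$.
\item At rank at most $r$, an EF orientation paying at most $2+5\log_2 r$ to each agent can be computed in deterministic polynomial time.
\item One dollar each suffices, at any rank, if every local instance has at most two agents, or additive valuations, or marginal values in $\{0,1\}$.
\item A total subsidy of $O(n)$ suffices for all linear hypergraphs if and only if $\sup_r\sigma(r)<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part 1 combines Theorem~\ref{thm:linear} with Example~\ref{ex:lower}. Parts 2 and 3 combine it with Theorem~\ref{thm:dms} and the results listed after it. For part 4, a bound on $\sigma$ gives a linear total by part 1. Conversely, if a total of $Kn$ always suffices, then taking $n=2r$ in part 1 gives $\sigma(r)\le2K$.
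\end{proof}

The proof uses no bound on marginal values beyond the existence of the local solutions. Complementarities between different hyperedges may be arbitrarily large.

\section{Subsidy Bounds for Overlapping Hyperedges}

We now allow two agents to share several hyperedges. An agent may then value a combination of another agent's cells far above any one of them, and prices on single cells no longer control envy.

\subsection{A Family Closed under Exchanges}

Choose a set $E^*\subseteq E$, and for each $e\in E^*$ partition $M(e)$ into $|e|$ cells. The goods of the other hyperedges are \emph{loose}. An orientation is \emph{regular} if, for every $e\in E^*$, each agent of $e$ holds exactly one cell of $e$. Loose goods may be oriented in any way. Define
\[
w_i(\mathbf A)=\max_{j\ne i}v_i(A_i\cap M_j)\le v_i(A_i),
\qquad W(\mathbf A)=\sum_i w_i(\mathbf A).
\]
Thus $w_i$ counts only goods that $i$ shares with one other agent.

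We say that the cells \emph{allow repairs at cost $\Delta$} if, for all regular $\mathbf A,\mathbf B$ and every agent $z$, there is a regular $\mathbf B'$ with
\begin{equation}\label{eq:repair}
W(\mathbf B')\ge w_z(\mathbf A)+\sum_{i\ne z}w_i(\mathbf B)-\Delta .
\end{equation}

\begin{lemma}\label{lem:closed}
If the cells allow repairs at cost $\Delta\ge0$, then every regular orientation maximizing $W$ is EF with subsidies in $[0,\Delta]$.
\end{lemma}

\begin{proof}
Let $\mathbf A$ be a maximizer, and let $P$ be a simple path or cycle in its envy graph. Call an agent of $P$ a \emph{mover} if she has a successor $i^+$ on $P$. We construct a regular orientation $\mathbf B$ in which each mover $i$ holds $A_{i^+}\cap M_i$.

Fix $e\in E^*$. Agents of $e$ outside $P$ keep their cells. If a mover $i$ and her successor both belong to $e$, then $i$ takes the cell of $e$ that $i^+$ held. These rules assign distinct cells to distinct agents. Extend them arbitrarily to a bijection between $e$ and its cells. A loose good in $A_{i^+}\cap M_i$ passes to the mover $i$, and all other loose goods stay in place.

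Agents outside $P$ have the same bundle in $\mathbf A$ and $\mathbf B$. For a mover $i$, the set $A_{i^+}\cap M_i$ is contained in $B_i\cap M_{i^+}$. Hence $w_i(\mathbf B)\ge v_i(A_{i^+})$, and
\[
w_i(\mathbf B)-w_i(\mathbf A)\ge v_i(A_{i^+})-v_i(A_i).
\]
The right-hand side is the weight of the arc $(i,i^+)$.

If $P$ is a cycle, all its agents are movers. Its weight is then at most $W(\mathbf B)-W(\mathbf A)\le0$. If $P$ is a path ending at $z$, choose $\mathbf B'$ as in \eqref{eq:repair}. The weight of $P$ is at most
\[
\sum_{i\ne z}\bigl(w_i(\mathbf B)-w_i(\mathbf A)\bigr)
\le W(\mathbf B')-W(\mathbf A)+\Delta\le\Delta .
\]
Theorem~\ref{thm:hs} completes the proof.
\end{proof}

\subsection{Overlaps with Few Goods}

Our first application adds goods with arbitrary hyperedges, of any size, to a linear instance.

\begin{theorem}\label{thm:loose}
Suppose $E^*\subseteq E$ is linear and has rank at most $r$, where $r\ge1$. Suppose also that any two agents have at most $q$ relevant goods in common outside $\bigcup_{e\in E^*}M(e)$. Then there is an EF orientation with all subsidies in $[0,r(q+1)]$.
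\end{theorem}

\begin{proof}
For each $e\in E^*$, let the cells $(C_{e,i})_{i\in e}$ be an EF1 allocation of the local instance. In a regular orientation, each set $A_i\cap M_j$ with $j\ne i$ consists of at most one cell and at most $q$ loose goods. We verify \eqref{eq:repair} with $\Delta=r(q+1)$.

Consider a set attaining $w_z(\mathbf A)$. If it includes no cell, then $w_z(\mathbf A)\le q$, and $\mathbf B'=\mathbf B$ works.

Otherwise it includes a cell of some $e\in E^*$ with $z\in e$ and $|e|\ge2$. Obtain $\mathbf B'$ from $\mathbf B$ by returning each cell $C_{e,i}$ to agent $i$. For every $i\in e$ and every cell $C$ of $e$,
\[
w_i(\mathbf B')\ge v_i(C_{e,i})\ge v_i(C)-1 .
\]
Loose goods add at most $q$ to the value of $C$, so $w_z(\mathbf B')\ge w_z(\mathbf A)-q-1$.

Now let $i\in e\setminus\{z\}$. If the set attaining $w_i(\mathbf B)$ includes a cell of $e$, the same argument gives $w_i(\mathbf B')\ge w_i(\mathbf B)-q-1$. If it does not, then $i$ still holds that set in $\mathbf B'$ and loses nothing. Agents outside $e$ are unaffected. The total loss is at most $r(q+1)$, and Lemma~\ref{lem:closed} applies.
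\end{proof}

\subsection{Overlaps with Many Goods}

If the overlapping hyperedges all carry many goods, we need cells that are interchangeable in every combination one agent can see in another's bundle. We obtain them by splitting all hyperedges at once.

We use three standard facts on cohomology with coefficients in $\F_p$, where $p$ is prime; see \cite{AM04,MS74}. Let $G$ be an elementary abelian $p$-group acting freely and cellularly on a finite complex $X$. Let $V$ be a real representation of $G$ with no nonzero fixed vector.
\begin{enumerate}
\item[(T1)] The ring $H^*(BG)$ contains the polynomial ring on the character group of $G$. Its generators have degree $1$ if $p=2$ and degree $2$ otherwise. Up to sign, the mod $p$ Euler class of $V$ is the product of the nonzero linear forms given by the characters of its irreducible summands. The degree of each factor is the real dimension of its summand.
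\item[(T2)] If this class has nonzero image in $H^*(X/G)$, then every continuous equivariant map $X\to V$ has a zero.
\item[(T3)] If $X$ is $(D-1)$-connected, then $H^d(BG)\to H^d(X/G)$ is injective for all $d\le D$.
\end{enumerate}

\begin{lemma}\label{lem:consensus}
Suppose the size of every hyperedge is a power of the same prime $p$. Let the rank be at most $r$ and the codegree at most $\lambda$, where $\lambda\ge1$. Then each $M(e)$ can be partitioned into $|e|$ cells with the following property. For all $i\ne j$, the value to $i$ of a union of one cell from each $e\in E_{ij}$ varies by at most $2\lambda r^{\lambda+2}$ over all choices of these cells.
\end{lemma}

\begin{proof}
Singleton hyperedges belong to no $E_{ij}$, so we ignore them. Put $D=r^{\lambda+2}$. For each $e$, let $G_e$ be the elementary abelian $p$-group of order $|e|$. Its elements will label the cells of $e$.

\emph{Fractional partitions.}
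Let $X_e$ be the $(D+1)$-fold join of the discrete set $G_e$. It is $(D-1)$-connected, and $G_e$ acts freely on it by translation. A point of $X_e$ cuts $[0,1]$ into $D+1$ consecutive pieces and gives each piece of positive length a label in $G_e$.

Represent the goods of $M(e)$ by consecutive intervals of equal length in $[0,1]$. Let $y_{g,t}$ be the fraction of the interval of $g$ that has label $t$. These fractions are continuous on $X_e$. Call $g$ \emph{split} if some $y_{g,t}$ lies strictly between $0$ and $1$. There are $D$ cuts, so at most $D$ goods of $M(e)$ are split.

\emph{The equations.}
Put $X=\prod_eX_e$ and $G=\prod_eG_e$. Consider an ordered pair $i\ne j$ with $E_{ij}\neq\emptyset$, and put $G_{ij}=\prod_{e\in E_{ij}}G_e$. For $x\in X$ and $t\in G_{ij}$, form a random set by including each $g\in M(e)$, for $e\in E_{ij}$, independently with probability $y_{g,t_e}$. Let $f_{ij}(x)(t)$ be its expected value to $i$.

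Let $V_{ij}$ be the space of real functions on $G_{ij}$ with sum zero, on which $G$ acts by translation. This action has no nonzero fixed vector, and $\dim V_{ij}<r^\lambda$. Subtracting from each $f_{ij}(x)$ its mean gives a continuous equivariant map
\[
X\longrightarrow V=\bigoplus_{i,j}V_{ij}.
\]

\emph{Existence of a zero.}
By (T1), the Euler class of $V$ is a product of nonzero linear forms in a polynomial ring, so it is nonzero. Write $H^*(BG)=\bigotimes_eH^*(BG_e)$. The group $G_e$ acts trivially on $V_{ij}$ unless $i,j\in e$, and there are fewer than $r^2$ such ordered pairs. The summands whose linear forms involve generators of $H^*(BG_e)$ thus have total dimension at most $r^2r^\lambda=D$. Consequently the Euler class lies in $\bigotimes_eH^{\le D}(BG_e)$.

We have $X/G=\prod_e(X_e/G_e)$. By (T3) and the K\"unneth formula, the map to $H^*(X/G)$ is injective on $\bigotimes_eH^{\le D}(BG_e)$. So (T2) gives a point $x$ at which every function $f_{ij}(x)$ is constant on $G_{ij}$.

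\emph{Rounding.}
At this point, put each good $g$ into one cell whose label $t$ has $y_{g,t}>0$. Fix $i,j$ and $t\in G_{ij}$. The union of the cells chosen by $t$ differs from any possible outcome of the corresponding random set only in split goods. There are at most $\lambda D$ of these. Its value to $i$ is therefore within $\lambda D$ of $f_{ij}(x)(t)$, which does not depend on $t$.
\end{proof}

\begin{theorem}\label{thm:overlap}
Suppose the size of every hyperedge is a power of the same prime, the rank is at most $r$, and the codegree is at most $\lambda$, where $\lambda\ge1$. Then there is an EF orientation with all subsidies in $[0,2\lambda r^{\lambda+2}]$.
\end{theorem}

\begin{proof}
Take $E^*=E$ with the cells of Lemma~\ref{lem:consensus}, and put $\Delta=2\lambda r^{\lambda+2}$. In any regular orientation, $A_z\cap M_j$ is a union of one cell from each hyperedge in $E_{zj}$. Its value to $z$ varies by at most $\Delta$ over regular orientations. The same is then true of the maximum $w_z$. So \eqref{eq:repair} holds with $\mathbf B'=\mathbf B$, and Lemma~\ref{lem:closed} applies.
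\end{proof}

For fixed $r$ and $\lambda$, the total subsidy is $O(n)$, which one commonly valued good and $n-r$ agents without relevant goods show to be tight. With no assumption on the codegree, we still have $\lambda\le 2^{n-2}$, so the bound is independent of the number of goods. Theorems~\ref{thm:loose} and~\ref{thm:overlap} are existence results; we claim no running time for them.

\section{Conclusion}

On linear hypergraphs, the subsidy needed for an envy-free orientation is determined by the hyperedges one at a time. This extends the linear total bound from multigraphs to linear hypergraphs of any fixed rank, and identifies its leading constant as $\sigma(r)$. Linear totals persist under the two kinds of overlap treated in Section~4.

Three questions remain. The first is the central one, whether $\sigma(r)$ is bounded. Our results do not improve the bound $O(\log r)$ of \cite{DMS26}, but an improvement would apply without loss to every linear hypergraph. The second is whether bounded rank alone gives a constant subsidy per agent, without the conditions on codegree and hyperedge sizes in Theorem~\ref{thm:overlap}. The third is whether the orientations for overlapping hyperedges can be computed efficiently.

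\end{document}
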